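\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hso}{H_{S^{1}}}
\newcommand{\Ahat}{\hat{A}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Petrie's Conjecture for Actions with Minimal Isotropy Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act on a cohomology complex projective space, with a fixed
point set of dimension at least six. We show that the action has the weights
of a linear action if and only if each isotropy submanifold through one
largest fixed component has the Euler characteristic of a projective space of
the same dimension. This proves Petrie's conjecture for these actions, in
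every dimension and for any number of fixed components. The general
conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{Petrie:1972}, Petrie conjectured that a closed smooth manifold which
is homotopy equivalent to $\CP^{n}$, and which has a nontrivial smooth circle
action, has the Pontryagin classes of $\CP^{n}$. The conjecture is known for
$n=3$ \cite{Dejter:1976} and $n=4$ \cite{James:1985}, and when the fixed
point set has at most four components \cite{Wang:1975}, \cite{TW:1979},
\cite{Masuda:1981}. It is also known for actions preserving an almost complex
structure with the standard first Chern class \cite{Hattori:1978}, and for
actions of tori whose rank is a sufficiently large fraction of $n$
\cite{DW:2004}. Here we prove it under a numerical condition on the isotropy
submanifolds through a single fixed component.

The setting is as follows. Let $M$ be a closed smooth $2n$-manifold with
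$H^{*}(M;\Z)=\Z[x]/(x^{n+1})$, $\deg x=2$, and with a nontrivial smooth
action of $S^{1}$. Let $F$ be a fixed component of largest dimension, and let
$N_{d}$ be the component containing $F$ of the fixed point set of
$\Z/d\subset S^{1}$. One always has
\begin{equation}\label{basicinequality}
  \chi(N_{d})\ \ge\ \tfrac12\dim N_{d}+1 .
\end{equation}
Equality holds for linear actions on $\CP^{n}$. By Smith theory it holds for
every action when $d$ is a prime power. We prove that if $\dim F\ge 6$ and
equality holds for all $d$, then the weights at every fixed component are
those of a linear action, and
\[
  p(M)=(1+x^{2})^{n+1}.
\]
This is Theorem \ref{mainthm}. The bound on $\dim F$ does not depend on $n$.
Some such bound is needed for the statement about weights, because Petrie's
exotic actions on $\CP^{3}$ \cite{Petrie:Exotic} have equality in
(\ref{basicinequality}) for all $d$.

Section \ref{sec:isotropy} collects the classical facts that we need. In
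Section \ref{sec:localization} we write the localization formula on $N_{d}$
as a residue, and read off the Chern classes of the normal bundle of $F$. The
new step is in Section \ref{sec:integrality}. There we show that if some
$N_{d}$ misses a fixed component which it would contain in the linear model,
then these Chern classes cannot all be integral. Section \ref{sec:theorem}
proves the theorem. In Section \ref{sec:applications} we give conditions on
the weights alone under which it applies.

This falls short of the full conjecture. We do not treat actions for which
(\ref{basicinequality}) is strict for some $d$, or actions whose fixed
components all have dimension at most two. In the case $\dim F=4$ we need a
further assumption.

\section{The Isotropy Submanifolds}
\label{sec:isotropy}

Let $F_{0},\dots,F_{r}$ be the fixed components, and put
\[
  \dim F_{i}=2n_{i},\qquad \mu_{i}=n_{i}+1 .
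\]
We write $F=F_{0}$. For now $F$ is an arbitrary component. Let $L$ be the
line bundle with $c_{1}(L)=x$. Lift the action to $L$ so that it is trivial
over $F$, and let $a_{i}$ be the weight of $L$ over $F_{i}$. Thus $a_{0}=0$.
We use two standard facts; see \cite[Chapter VII]{Bredon:1972} and
\cite[Part II]{Petrie:1972}.
\begin{enumerate}
\item[(A)] The restriction of $x$ gives
  $H^{*}(F_{i};\Z)=\Z[x]/(x^{\mu_{i}})$. The integers $a_{i}$ are distinct,
  and $\sum_{i}\mu_{i}=n+1$.
\item[(B)] If $q$ is a power of a prime $p$, then $N_{q}$ is a mod $p$
  cohomology complex projective space, and it contains exactly those $F_{j}$
  for which $q\mid a_{j}$.
\end{enumerate}

Let $B_{d}$ be the set of indices $j$ with $F_{j}\subset N_{d}$. Then
$N_{1}=M$, and
\[
  \chi(N_{d})=\sum_{j\in B_{d}}\mu_{j}.
\]
If $d\mid d'$ then $B_{d'}\subset B_{d}$. The character of $\Z/d$ on the
fibers of $L$ is constant along $N_{d}$, so
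\begin{equation}\label{divides}
  j\in B_{d}\quad\Longrightarrow\quad d\mid a_{j}.
\end{equation}

Every $N_{d}$ is orientable. Indeed $H^{1}(N_{2^{v}};\Z/2)=0$ by (B). If
$d/2^{v}$ is an odd integer, then $N_{d}$ is a fixed component of a cyclic
group of odd order acting on $N_{2^{v}}$, so its normal bundle in $N_{2^{v}}$
has a complex structure.

We give the normal bundle of each $F_{i}$ the complex structure for which all
the weights are positive. Weights are always counted with multiplicity.

\begin{Def}
The action has \textbf{linear weights} at $F_{i}$ if the weights of the
normal bundle of $F_{i}$ are the numbers $|a_{j}-a_{i}|$, $j\ne i$, each
repeated $\mu_{j}$ times. The submanifold $N_{d}$ is \textbf{minimal} if
$\chi(N_{d})=\frac12\dim N_{d}+1$.
\end{Def}

By (B), $N_{q}$ is minimal for every prime power $q$.

The next two lemmas are due to Petrie \cite{Petrie:1972}, and the vanishing
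argument in the second is that of Hattori \cite{Hattori:1978}. We include the
short proofs. For $\kappa\equiv n+1 \pmod 2$ there is a
$\mathrm{Spin}^{c}$-structure on $M$ with determinant $L^{\kappa}$, and the
double cover of $S^{1}$ acts on it. If $E$ is an equivariant virtual bundle,
the index of the Dirac operator twisted by $E$ is a Laurent polynomial in
$t^{1/2}$. By the fixed point formula \cite{AS:1968} it equals
\begin{equation}\label{index}
  I_{\kappa}(E)=\sum_{i}\pm\int_{F_{i}}
  \frac{t^{\kappa a_{i}/2}\,e^{\kappa x/2}\,\Ahat(F_{i})\,\ch_{t}(E|_{F_{i}})}
       {\prod\,(t^{k/2}e^{y/2}-t^{-k/2}e^{-y/2})}.
\end{equation}
The product runs over the Chern roots $y$ of the normal bundle of $F_{i}$,
and $k$ is the weight belonging to $y$.

\begin{lemma}\label{petrielemma}
Each weight $k$ at $F_{i}$ divides $a_{j}-a_{i}$ for some $j\ne i$. Moreover
\[
  \sum_{\text{weights $k$ at $F_{i}$}}k^{2}\ \le\
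  \sum_{j}\mu_{j}(a_{j}-a_{i})^{2},
\]
with equality only if the action has linear weights at $F_{i}$.
\end{lemma}
\begin{proof}
Take
\[
  E=(1-t^{a_{i}}L^{-1})^{n_{i}}\prod_{j\ne i}(1-t^{a_{j}}L^{-1})^{\mu_{j}}.
\]
Only $F_{i}$ contributes to (\ref{index}). Up to a sign and a power of
$t^{1/2}$ its contribution is
\[
  \prod_{j\ne i}(1-t^{|a_{j}-a_{i}|})^{\mu_{j}}\Big/\prod_{k}(1-t^{k}).
\]
This function therefore has order $\delta(d)\ge0$ at a primitive $d$-th root
of unity. Explicitly, $\delta(d)$ is the sum of the $\mu_{j}$ with $j\ne i$
and $d\mid a_{j}-a_{i}$, minus the number of weights divisible by $d$. Taking
$d=k$ gives the first claim.

Let $J(d)=d^{2}\prod_{p\mid d}(1-p^{-2})$. Then $J(d)>0$ and
$k^{2}=\sum_{d\mid k}J(d)$, so the right side of the inequality exceeds the
left side by $\sum_{d}J(d)\delta(d)$. If this sum is zero then every
$\delta(d)$ is zero, and the weights are linear by M\"obius inversion.
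\end{proof}

\begin{lemma}\label{hattorilemma}
If the action has linear weights at every fixed component, then
$p(M)=(1+x^{2})^{n+1}$.
\end{lemma}
\begin{proof}
The sum of the weights at $F_{i}$ is $S_{i}=\sum_{j}\mu_{j}|a_{j}-a_{i}|>0$.
The $i$-th term of $I_{\kappa}(1)$ is $O(t^{(\kappa a_{i}-S_{i})/2})$ as
$t\to\infty$, and $O(t^{(\kappa a_{i}+S_{i})/2})$ as $t\to0$. The triangle
inequality gives $S_{i}+S_{l}\ge(n+1)|a_{i}-a_{l}|$. So for $|\kappa|<n+1$ we
have
\[
  \kappa a_{i}-S_{i}<\kappa a_{l}+S_{l}\qquad\text{for all } i,l,
\]
and the Laurent polynomial $I_{\kappa}(1)$ must vanish.

Orient $M$ by $\int_{M}x^{n}=1$. We have shown that
$\int_{M}e^{\kappa x/2}\Ahat(M)$, a polynomial of degree $n$ in $\kappa$,
vanishes at $\kappa=-n+1,-n+3,\dots,n-1$. Its leading coefficient is
$1/(2^{n}n!)$. Hence it is the same polynomial as for $\CP^{n}$, and
$\Ahat(M)$ is standard. The $\Ahat$-class determines the rational Pontryagin
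classes, and $H^{*}(M;\Z)$ has no torsion.
\end{proof}

\section{Localization on $N_{d}$}
\label{sec:localization}

Fix $d$, orient $N=N_{d}$, and write $\dim N=2m$ and $\chi=\chi(N)$. Put
\[
  f(z)=\prod_{j\in B_{d}}(z-a_{j})^{\mu_{j}},\qquad
  f_{i}(z)=f(z)/(z-a_{i})^{\mu_{i}}\quad(i\in B_{d}).
\]
Thus $f$ has degree $\chi$. By (A) and the Chinese remainder theorem, the
substitutions $z=x+a_{i}$ define an isomorphism
\begin{equation}\label{crt}
  \Q[z]/(f)\ \cong\ \bigoplus_{i\in B_{d}}H^{*}(F_{i};\Q).
\end{equation}
Given a homogeneous class in $\Hso^{*}(N;\Q)$, restrict it to the fixed point
set and put the generator of $H^{2}(BS^{1})$ equal to $1$. Through
(\ref{crt}) we obtain a polynomial of degree less than $\chi$, which we call
\emph{the polynomial of the class}. The equivariant first Chern class of $L$
corresponds to $z$.

Let $e_{i}=\prod(k+y)\in H^{*}(F_{i};\Q)$ be the equivariant Euler class of
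the normal bundle of $F_{i}$ in $N$, with the same convention. Define a linear
function on $\Q[z]/(f)$ by
\[
  \ell(A)=\sum_{i\in B_{d}}\int_{F_{i}}\frac{A(x+a_{i})}{e_{i}}.
\]
The localization theorem \cite{AB:1984}, \cite{BV:1982} says that $\ell$
vanishes on the polynomial of any class of degree less than $2m$.

\begin{proposition}\label{residueprop}
There is a nonzero $g\in\Q[z]$ of degree at most $\chi-1-m$ such that
\begin{equation}\label{eulerformula}
  g(x+a_{i})\,e_{i}=\pm f_{i}(x+a_{i})
  \quad\text{in } H^{*}(F_{i};\Q),\qquad i\in B_{d}.
\end{equation}
In particular (\ref{basicinequality}) holds. If $N$ is minimal, then $g$ is
constant, and the polynomial of any class in $\Hso^{2s}(N;\Q)$ has degree at
most $s$.
\end{proposition}
\begin{proof}
The residue pairing on $\Q[z]/(f)$ is nondegenerate. So there is a unique
polynomial $g$ of degree less than $\chi$ with
\[
  \ell(A)=\sum_{i\in B_{d}}\Res_{z=a_{i}}\frac{g(z)A(z)}{f(z)}\,dz .
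\]
Apply this to elements supported on one summand of (\ref{crt}). Since
$\int_{F_{i}}x^{n_{i}}=\pm1$, we get (\ref{eulerformula}), and hence $g\ne0$.

If $gA$ has degree exactly $\chi-1$, then the sum of the residues is the
leading coefficient of $gA$, which is nonzero. Taking $A=z^{\chi-1-\deg g}$
shows that $\chi-1-\deg g\ge m$.

Now let $N$ be minimal, so that $\chi-1=m$ and $g$ is constant. Let $A\ne0$
be the polynomial of a class of degree $2s$. Then
$\ell(z^{m-\deg A}A)\ne0$. Therefore $m-\deg A+s\ge m$.
\end{proof}

For $N=M$, formula (\ref{eulerformula}) is classical \cite{Bredon:1972}. We
will apply it to all the $N_{d}$ at once. Write the normal bundle of $F$ in
$M$ as $\bigoplus_{k\ge1}\nu_{k}$, where $\nu_{k}$ has weight $k$. For
$0\le s\le n_{0}$, the sum of the $s$-th powers of the Chern roots of
$\nu_{k}$ has the form $\sigma_{s}(k)x^{s}$. By (A),
\[
  \sigma_{s}(k)\in\Z .
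\]
Here $\sigma_{0}(k)$ is the rank of $\nu_{k}$.

\begin{proposition}\label{powersumprop}
If $N_{d}$ is minimal, then for $0\le s\le n_{0}$,
\begin{equation}\label{powersums}
  \sum_{k:\ d\mid k}\frac{\sigma_{s}(k)}{k^{s}}
  =\sum_{j\in B_{d},\ j\ne0}\frac{\mu_{j}}{(-a_{j})^{s}} .
\end{equation}
\end{proposition}
\begin{proof}
The normal bundle of $F$ in $N_{d}$ is $\bigoplus_{d\mid k}\nu_{k}$, so the
case $s=0$ restates minimality. Since $g$ is constant, dividing
(\ref{eulerformula}) for $i=0$ by its constant term gives
\[
  \prod(1+y/k)=\prod_{j\in B_{d},\ j\ne0}(1-x/a_{j})^{\mu_{j}} .
\]
Take logarithms and compare the coefficients of $x^{s}$.
\end{proof}

\section{An Integrality Argument}
\label{sec:integrality}

Call an index $j\ne0$ \emph{joined} if $j\in B_{|a_{j}|}$, and \emph{split}
otherwise. A joined index lies in $B_{d}$ if and only if $d\mid a_{j}$. For a
linear action every index is joined. Split indices do occur in Petrie's
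examples.

A split index contributes fractions to the integers $\sigma_{s}(k)$. We will
choose a weight $k$ for which all these contributions have positive
multiplicity and odd denominator. The following lemma then applies.

\begin{lemma}\label{oddlemma}
Let $\{h_{j}\}$ be a nonempty finite set of distinct odd integers with
$|h_{j}|\ge3$. Let $m_{j}$ be positive integers, and put
$\rho_{s}=\sum_{j}m_{j}h_{j}^{-s}$.
\begin{enumerate}
\item If $c\ge3$ is an integer and $m_{j}\le c+1$ for all $j$, then
  $\rho_{1},\dots,\rho_{c}$ are not all integers.
\item If $m_{j}\le2$ for all $j$, then $\rho_{2}$ is not an integer.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\ge2$ we have
\begin{equation}\label{tail}
  \sum_{h=3,5,7,\dots}h^{-s}
  \ <\ 3^{2-s}\sum_{h=3,5,7,\dots}\frac1{h^{2}-1}
  \ =\ \frac{3^{2-s}}{4}.
\end{equation}
Each value of $|h_{j}|$ occurs at most twice. In case (2) it follows that
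$0<\rho_{2}<1$.

In case (1), suppose that $\rho_{1},\dots,\rho_{c}$ are integers. The $h_{j}$
are odd, so computing in $\Z_{(2)}$ gives
$\rho_{s}\equiv\sum_{j}m_{j}\pmod 2$. Thus $\rho_{1},\dots,\rho_{c}$ all have
the same parity.

First let $s$ be the largest odd integer with $s\le c$. Then $s\ge3$ and
$m_{j}\le s+2$. Applying (\ref{tail}) separately to the positive terms and to
the negative terms of $\rho_{s}$, we find
\[
  |\rho_{s}|<(s+2)\,3^{2-s}/4\le 5/12 .
\]
So this $\rho_{s}$ is zero, and $\rho_{1},\dots,\rho_{c}$ are all even.

Next let $s$ be the largest even integer with $s\le c$. Then $s\ge2$ and
$m_{j}\le s+2$, so
\[
  0<\rho_{s}<2(s+2)\,3^{2-s}/4\le2 .
\]
There is no even integer in this range.
\end{proof}

\begin{proposition}\label{joinedprop}
Suppose that $F$ has the largest dimension among the fixed components, and
that either $\dim F\ge6$, or $\dim F=4$ and no other fixed component has
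dimension $4$. If every $N_{d}$ is minimal, then every index $j\ne0$ is
joined.
\end{proposition}
\begin{proof}
We first remove the joined indices from (\ref{powersums}). For
$0\le s\le n_{0}$ define
\begin{equation}\label{taudef}
  \tau_{s}(k)=\sigma_{s}(k)
  -\sum_{j\text{ joined},\ |a_{j}|=k}\mu_{j}\,(-k/a_{j})^{s}.
\end{equation}
Since $k/a_{j}=\pm1$ in this sum, $\tau_{s}(k)$ is an integer. It vanishes
for large $k$. Equation (\ref{powersums}) becomes
\begin{equation}\label{splitsums}
  \sum_{k:\ d\mid k}\frac{\tau_{s}(k)}{k^{s}}
  =\sum_{j\in B_{d},\ j\text{ split}}\frac{\mu_{j}}{(-a_{j})^{s}}
  \qquad(d\ge1).
\end{equation}

Suppose that there is a split index. Let $2^{v}$ be the largest power of two
which divides $a_{j}$ for some split $j$. By (B), the set $B_{2^{v}}$ contains
a split index; this is also true when $v=0$, since $N_{1}=M$. Let $w$ be the
largest multiple of $2^{v}$ such that $B_{w}$ contains a split index. There is
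a largest one by (\ref{divides}).

If $d$ is a proper multiple of $w$, the right side of (\ref{splitsums}) is
zero. By downward induction, $\tau_{s}(d)=0$ for every such $d$. Taking $d=w$
in (\ref{splitsums}) now gives
\[
  \tau_{s}(w)=\sum_{j\in B_{w},\ j\text{ split}}\mu_{j}\,h_{j}^{-s},
  \qquad h_{j}=-a_{j}/w,\qquad 0\le s\le n_{0}.
\]
This sum is nonempty. The $h_{j}$ are integers by (\ref{divides}), and they
are distinct by (A). They are odd, because $2^{v}\mid w$ and
$2^{v+1}\nmid a_{j}$. None of them is $\pm1$, because an index in $B_{w}$
with $|a_{j}|=w$ is joined.

If $n_{0}\ge3$, then $\mu_{j}\le n_{0}+1$, and we contradict Lemma
\ref{oddlemma}(1) with $c=n_{0}$. In the remaining case $n_{0}=2$ and
$\mu_{j}\le2$ for $j\ne0$, and we contradict Lemma \ref{oddlemma}(2).
\end{proof}

\section{The Linearity Theorem}
\label{sec:theorem}

When every index is joined, the normal bundle of $F$ has the Chern classes of
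the linear model. It remains to find $p_{1}(F)$, which does not appear in the
Euler class. We get it from the isotropy submanifold of the largest weight.

\begin{proposition}\label{propagateprop}
Suppose that $\dim F\ge4$, that every $N_{d}$ is minimal, and that every
index $j\ne0$ is joined. Then the action has linear weights at every fixed
component.
\end{proposition}
\begin{proof}
Equation (\ref{splitsums}) used only minimality, and its right side is now
zero for all $d$. Hence all $\tau_{s}(k)$ vanish. By (\ref{taudef}) with
$s=0,1,2$, the Chern roots $y$ of $\nu_{k}$ satisfy
\begin{equation}\label{normalpone}
  \sum_{y}(k+y)^{2}
  =k^{2}\sigma_{0}(k)+2k\sigma_{1}(k)x+\sigma_{2}(k)x^{2}
  =\sum_{|a_{j}|=k}\mu_{j}(x-a_{j})^{2}.
\end{equation}
Write $p_{1}(F)=bx^{2}$. We claim that $b=\mu_{0}$.

Let $R=\max_{j}|a_{j}|$. Replacing $L$ by $L^{-1}$ if necessary, we may assume
that $a_{l}=R$ for some $l$. Put $\mu_{+}=\mu_{l}$. Put $\mu_{-}=\mu_{j}$ if
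there is a $j$ with $a_{j}=-R$, and $\mu_{-}=0$ otherwise. All indices are
joined, so for $N=N_{R}$ we have
\[
  f(z)=z^{\mu_{0}}(z-R)^{\mu_{+}}(z+R)^{\mu_{-}},\qquad
  \tfrac12\dim N=\mu_{0}+\mu_{+}+\mu_{-}-1 .
\]
Every weight in $N$ is a multiple of $R$. By Lemma \ref{petrielemma}, the
$\mu_{+}+\mu_{-}$ weights of $N$ at $F$ are all equal to $R$, and each of the
$\mu_{0}+\mu_{-}$ weights of $N$ at $F_{l}$ is $R$ or $2R$.

The constant term of (\ref{eulerformula}) at $F$ shows that the constant $g$
is $\pm1$. The constant term of (\ref{eulerformula}) at $F_{l}$ then shows
that the weights of $N$ at $F_{l}$ have product
$R^{\mu_{0}}(2R)^{\mu_{-}}$. So exactly $\mu_{-}$ of them are $2R$, and the
sum of their squares is $(\mu_{0}+4\mu_{-})R^{2}$.

Let $P_{N}$ be the polynomial of the equivariant first Pontryagin class of
$N$. Its value at $a_{l}$ is the sum of squares just computed. By Proposition
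\ref{residueprop} it has degree at most two. Since $x^{2}\ne0$ on $F$, it is
determined by its restriction to $F$, and (\ref{normalpone}) gives
\[
  P_{N}(z)=bz^{2}+\mu_{+}(z-R)^{2}+\mu_{-}(z+R)^{2}.
\]
Thus $(b+4\mu_{-})R^{2}=P_{N}(R)=(\mu_{0}+4\mu_{-})R^{2}$, which proves the
claim.

In the same way, the polynomial of the equivariant first Pontryagin class of
$M$ is determined by its restriction to $F$. By (\ref{normalpone}) and the
claim it is
\[
  P_{M}(z)=\sum_{j=0}^{r}\mu_{j}(z-a_{j})^{2}.
\]
But $P_{M}(a_{i})$ is the sum of the squares of the weights at $F_{i}$. So
equality holds in Lemma \ref{petrielemma} for every $i$.
\end{proof}

\begin{thm}\label{mainthm}
Let $M$ be a closed smooth $2n$-manifold with
$H^{*}(M;\Z)=\Z[x]/(x^{n+1})$, $\deg x=2$, and with a nontrivial smooth circle
action. Let $F$ be a fixed component of largest dimension. Assume that
$\dim F\ge6$, or that $\dim F=4$ and no other fixed component has dimension
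$4$. Then the following are equivalent:
\begin{enumerate}
\item $\chi(N_{d})=\frac12\dim N_{d}+1$ for every $d$;
\item the action has linear weights at $F$;
\item the action has linear weights at every fixed component.
\end{enumerate}
When they hold, $p(M)=(1+x^{2})^{n+1}$.
\end{thm}
\begin{proof}
Propositions \ref{joinedprop} and \ref{propagateprop} show that (1) implies
(3), and clearly (3) implies (2). Assume (2). Counting the weights at $F$
which are divisible by $d$, and then using (\ref{basicinequality}) and
(\ref{divides}), we get
\begin{equation}\label{squeeze}
  \sum_{j:\ d\mid a_{j}}\mu_{j}
  =\tfrac12\dim N_{d}+1
  \le\chi(N_{d})
  =\sum_{j\in B_{d}}\mu_{j}
  \le\sum_{j:\ d\mid a_{j}}\mu_{j}.
\end{equation}
Equality holds throughout, which gives (1). The last statement is Lemma
\ref{hattorilemma}.
\end{proof}

\section{Applications}
\label{sec:applications}

Condition (1) holds whenever the isotropy submanifolds through $F$ have the
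rational Betti numbers of complex projective spaces. We finish with three
situations in which nothing has to be known about their topology.

\subsection{One Linear Component}

The first needs no comparison between $F$ and the other components.

\begin{corollary}
If the action has linear weights at one fixed component of dimension at least
$4$, then it has linear weights at every fixed component, and
$p(M)=(1+x^{2})^{n+1}$.
\end{corollary}
\begin{proof}
Take that component as $F$. The chain (\ref{squeeze}) shows that every $N_{d}$
is minimal. It also shows that $B_{d}=\{j: d\mid a_{j}\}$, so every index
$j\ne0$ is joined. Apply Proposition \ref{propagateprop} and Lemma
\ref{hattorilemma}.
\end{proof}

\subsection{Nested or Coprime Weights}

The second involves only the representation of $S^{1}$ on the tangent space at
one point of $F$. Let $W_{d}$ be the set of weights at $F$ which are divisible
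by $d$.

\begin{corollary}\label{nestedcor}
Let $F$ be as in Theorem \ref{mainthm}. Suppose that for any two prime powers
$q,q'$ the sets $W_{q},W_{q'}$ are disjoint, or one contains the other. Then
$p(M)=(1+x^{2})^{n+1}$.
\end{corollary}
\begin{proof}
Let $d\ge2$. The set $W_{d}$ is the intersection of the $W_{q}$ over the prime
powers $q$ dividing $d$. So it is empty, or it equals one of these $W_{q}$. In
the first case $N_{d}=F$. In the second case $N_{d}$ is a closed submanifold of
the connected manifold $N_{q}$ and has the same dimension, so $N_{d}=N_{q}$. By
(A) and (B), $N_{d}$ is minimal in both cases.
\end{proof}

The hypothesis holds if the distinct weights at $F$ are pairwise coprime, if
they are totally ordered by divisibility, or if there are at most two of them.
Nothing is assumed about the isotropy groups away from $F$. By contrast,
Petrie's exotic actions on $\CP^{3}$ have pairwise coprime weights at each of
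their four fixed points, and these weights are not linear.

\subsection{Small Isotropy Submanifolds}

The third involves only the numbers $a_{j}$ and $\mu_{j}$.

\begin{lemma}\label{smalllemma}
If $\chi(N_{d})<2\chi(F)$, then $N_{d}$ is minimal.
\end{lemma}
\begin{proof}
We use the notation of Section \ref{sec:localization}. The Euler class $e_{0}$
is represented by a polynomial in $x$ of degree at most $m-n_{0}$, and
$\deg g\le\chi-1-m$. Hence $ge_{0}$ and $f_{0}$ both have degree at most
$\chi-\mu_{0}\le n_{0}$. So (\ref{eulerformula}) for $i=0$ is an identity of
polynomials, $ge_{0}=\pm f_{0}$. Every root of $g$ is therefore some $a_{j}$
with $j\in B_{d}$. But the constant term of (\ref{eulerformula}) for $i=j$
shows that $g(a_{j})\ne0$. Thus $g$ is constant, and
\[
  \chi-\mu_{0}=\deg f_{0}=\deg e_{0}\le m-n_{0}.
\]
This is the reverse of (\ref{basicinequality}).
\end{proof}

\begin{corollary}
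Let $F$ be as in Theorem \ref{mainthm}. Suppose that
\[
  \sum_{j\ne0,\ d\mid a_{j}}\mu_{j}\ <\ \mu_{0}
\]
for every integer $d$ with at least two distinct prime factors. Then
$p(M)=(1+x^{2})^{n+1}$.
\end{corollary}
\begin{proof}
For such $d$, the submanifold $N_{d}$ is minimal by (\ref{divides}) and Lemma
\ref{smalllemma}. For prime powers it is minimal by (B), and $N_{1}=M$ is
minimal.
\end{proof}

Together, Theorem \ref{mainthm} and Lemma \ref{smalllemma} restrict any
counterexample to Petrie's conjecture whose fixed point set has dimension at
least six. Each of its largest fixed components $F$ must lie in an isotropy
submanifold $N_{d}$, with $d$ not a prime power, such that
\[
  \chi(N_{d})\ge2\chi(F)\qquad\text{and}\qquad
  \chi(N_{d})\ge\tfrac12\dim N_{d}+2 .
\]

\end{document}
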